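\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{Theorem}{Theorem}

\newcommand\pa{\partial}
\newcommand\db{\overline{\partial}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Rm{\operatorname{Rm}}
\newcommand\cA{\mathcal{A}}
\newcommand\VT{\mathcal{V}_{\Theta}}
\newcommand\CT{\mathcal{C}^{\infty}_{\Theta}}
\newcommand\dC{\dot{\mathcal{C}}}

\begin{document}

\title[Polyhomogeneity along the Ricci--DeTurck flow]{A short proof of the polyhomogeneity of asymptotically complex hyperbolic metrics along the Ricci--DeTurck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rochon, an asymptotically complex hyperbolic metric that is polyhomogeneous, or smooth up to the boundary, remains so under the Ricci--DeTurck flow. We give a shorter proof, with the same index set and on the same time interval. Its tools are linear ordinary differential equations, one barrier and Taylor's formula. The argument also applies to the potential of the K\"ahler--Ricci flow.
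\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A complete metric of bounded curvature can be evolved by the Ricci flow for a short time \cite{Shi}, and in only one way within this class \cite{CZ}. These theorems do not say what becomes of an asymptotic expansion of the metric at infinity, although such expansions are needed in scattering theory \cite{EMM}. Their persistence was proved by Albin, Aldana and Rochon \cite{AAR} for surfaces with cusps and funnels, by Bahuaud \cite{Bahuaud} for conformally compact metrics using a heat calculus, and by Rochon and Zhang \cite{RZ} on quasi-projective manifolds. Rochon \cite{Rochon} then treated asymptotically complex hyperbolic (ACH) metrics, and Ammar \cite{Ammar} developed a theory for fibred Lie structures at infinity.

This article gives a simpler proof of the main theorem of \cite{Rochon}. Let $X$ be a compact manifold of dimension $2n$ whose boundary carries a strictly pseudoconvex CR structure $(H,J)$ with contact form $\eta$. In a collar with normal coordinate $\rho$, an ACH metric is asymptotic to
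\begin{equation}\label{model}
\frac{4\,d\rho^2}{\rho^2}+\frac{\eta^2}{\rho^4}+\frac{d\eta(\cdot,J\cdot)}{\rho^2}.
\end{equation}
The normalized Ricci--DeTurck flow starting at $g_0$ is
\begin{equation}\label{flow}
\pa_t g=Q(g):=-\Ric(g)-\tfrac{n+1}{2}\,g+\mathcal{L}_{W}g,\qquad g(0)=g_0,
\end{equation}
where $W^k=\frac12 g^{pq}\bigl(\Gamma^k_{pq}(g)-\Gamma^k_{pq}(g_0)\bigr)$. The following result is stated precisely in Theorem~\ref{main}.

\begin{Theorem}[Rochon]\label{intro}
Let $g_0$ be a polyhomogeneous ACH metric with positive index set $E$. As long as it exists, the solution of \eqref{flow} is ACH and polyhomogeneous, with index set the set $E_\infty$ of finite sums of elements of $E$. In particular, the flow preserves smoothness up to the boundary.
\end{Theorem}

The proof in \cite{Rochon} rests on a linear theory: parabolic H\"older spaces, existence by exhaustion, Schauder estimates and their weighted versions \cite[Proposition~2.4, Corollaire~2.5]{Rochon}. This theory is applied at every order of an induction, which contains a second induction on the powers of $\log\rho$. At each step the operator depends on the unknown solution, so it is only known to be polyhomogeneous up to an error that has to be tracked.

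Two observations remove all of this. First, the expansion can be computed to all orders from $g_0$ alone, before the solution is mentioned. The induction is then algebraic. Second, it suffices to compare the solution with this expansion \emph{pointwise}, and a barrier does that. Indeed, if a function with bounded derivatives is $O(\rho^N)$, then its gradient is $O(\rho^{N/2})$. An order-by-order argument cannot afford to lose half of the exponent, but here $N$ is arbitrary from the outset.

The ingredients are known. The differential equations for the coefficients come from \cite{Rochon}, as does the plan of validating a formal expansion by a decay estimate; see also \cite{RZ}. Constructing the whole formal solution first is classical; see for instance \cite{Bondareva} for the Korteweg--de Vries equation. The maximum principle for a squared norm is used in \cite{Rochon} for uniqueness, and maximum principles give spatial decay along the Ricci flow in \cite{QSW}. The gradient estimate is Landau's inequality \cite{Landau}. Our contribution is to notice that, in this order, they make the linear theory unnecessary. No result of \cite{Rochon} is used.

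Notation is fixed in \S\ref{sec1}, and the two estimates are proved in \S\ref{sec2}. Theorem~\ref{intro} is proved in \S\ref{sec3}. As a by-product, \S\ref{sec4} recovers the result of \cite{Rochon} on K\"ahler potentials.

\section{Review of $\Theta$-structures and polyhomogeneous expansions}\label{sec1}

We work in a collar of $\pa X$, with points $(y,\rho)$. Let $R$ be the Reeb field of $\eta$, and extend $J$ by $JR=0$. Choose a local frame $Y_1,\dots,Y_{2n-2}$ of $H$, orthonormal for $d\eta(\cdot,J\cdot)$, with $Y_{2i}=JY_{2i-1}$. The \emph{adapted frame}
\[
e_0=\tfrac12\rho\pa_\rho,\qquad e_i=\rho Y_i\quad(1\le i\le 2n-2),\qquad e_{2n-1}=\rho^2R
\]
is orthonormal for \eqref{model}. Two adapted frames differ by a matrix independent of $\rho$. They are local frames of the bundle ${}^{\Theta}TX$ of \cite{EMM}, which is unchanged when $\eta$ is multiplied by a positive function. Its smooth sections form a Lie algebra $\VT$. Modulo $\rho\VT$, the only nonzero brackets of the frame are, up to antisymmetry,
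\begin{equation}\label{brackets}
[e_0,e_i]\equiv\tfrac12e_i\quad(1\le i\le 2n-2),\qquad [e_0,e_{2n-1}]\equiv e_{2n-1},\qquad [e_{2i-1},e_{2i}]\equiv-e_{2n-1}\quad(1\le i<n).
\end{equation}
A tensor is said to belong to a function space when its components in adapted frames do.

Fix $\tau>0$. Functions are smooth on $\Omega=[0,\tau]\times\pa X\times(0,\epsilon]$, where $\epsilon$ may be decreased whenever convenient. The symbols $O$ and $o$ refer to $\rho\to0$. They are uniform in $(t,y)$ and say nothing about derivatives. We write
\begin{itemize}
\item $u\in\CT$ if $\xi_1\cdots\xi_ku$ is bounded for all $k\ge0$ and all $\xi_i\in\VT\cup\{\pa_t\}$;
\item $u\in\dC^m$ if all partial derivatives of $u$ in $(t,y,\rho)$ of order at most $m$ are $o(1)$.
\end{itemize}

\begin{definition}\label{phg}
A \textbf{positive index set} is a set $E\subset[0,\infty)\times\mathbb{N}_0$ with the following properties. It has finitely many elements $(z,k)$ with $z$ below any given bound. It contains $(0,0)$ and no other element with $z=0$. With $(z,k)$, it contains $(z+1,k)$ and all $(z,l)$ with $l\le k$.

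A function $u$ is \textbf{polyhomogeneous} with index set $E$, written $u\in\cA^E_{\rm phg}$, if there are $a_{z,k}\in\mathcal{C}^\infty([0,\tau]\times\pa X)$ such that, for each $m$ and all large $N$,
\[
u-\sum_{(z,k)\in E,\ z\le N}a_{z,k}\,\rho^z(\log\rho)^k\in\dC^m .
\]
\end{definition}

Taking $N=m$, or letting the coefficients depend smoothly on $\rho$, gives the same space. For $E=\mathbb{N}_0\times\{0\}$ it consists of the functions smooth up to the boundary.

The set $E_\infty$ of finite sums of elements of $E$ is a positive index set closed under addition. Let $0=z_0<z_1<\cdots\to\infty$ be its exponents, and let $k_j$ be the largest integer with $(z_j,k_j)\in E_\infty$. Put $\cA=\cA^{E_\infty}_{\rm phg}$ and $\delta=z_1/2$. Multiplying and differentiating expansions term by term gives the following standard properties.
\begin{enumerate}
\item[(P1)] $\cA$ is a subalgebra of $\CT$, stable under $\pa_t$ and $\VT$. If $u\in\cA$ is $o(1)$, then $(1+u)^{-1}$ and $\log(1+u)$ lie in $\cA$, by Taylor's formula.
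\item[(P2)] If $u\in\cA$, then $u-a_{0,0}$ and all the $e_au$ lie in $\rho^\delta\CT$.
\item[(P3)] If $u\in\cA$ is $o(\rho^{z_{j-1}})$, then $u=\rho^{z_j}f(t,y,\log\rho)+o(\rho^{z_j})$, where $f(t,y,s)$ is a polynomial in $s$ of degree at most $k_j$ with smooth coefficients.
\end{enumerate}

\section{Decay of solutions of $\Theta$-parabolic inequalities}\label{sec2}

From now on, $\nabla$ and $|\cdot|$ refer to a time-independent metric $g_0$ with $g_0,g_0^{-1}\in\CT$. By Koszul's formula, its Christoffel symbols in adapted frames lie in $\CT$.

\begin{proposition}\label{decay}
Let $A$ be a symmetric tensor on $\Omega$ with $\lambda g_0^{-1}\le A\le\lambda^{-1}g_0^{-1}$ for some $\lambda>0$. Let $w\in\CT$ be a tensor vanishing at $t=0$ such that, for some $C,N>0$,
\[
|\pa_tw-A^{ab}\nabla_a\nabla_bw|\le C\bigl(|w|+|\nabla w|+\rho^N\bigr).
\]
Then $w=O(\rho^N)$.
\end{proposition}

\begin{proof}
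Write $\Box=\pa_t-A^{ab}\nabla_a\nabla_b$. By Young's inequality,
\[
\Box|w|^2\le 2C|w|\bigl(|w|+|\nabla w|+\rho^N\bigr)-2\lambda|\nabla w|^2\le C_1\bigl(|w|^2+\rho^{2N}\bigr).
\]
Choose $L\ge1$ with $L\epsilon^{2N}\ge\sup|w|^2$, and for $\kappa>0$ put
\[
\psi=e^{Kt}\bigl(L\rho^{2N}+\kappa\rho^{-1}\bigr).
\]
Since $|\nabla^2\rho^\nu|\le C_\nu\rho^\nu$ for every real $\nu$, we can fix $K>0$, independent of $\kappa$, so that $\Box\psi>2C_1\psi$.

The inequality $|w|^2<\psi$ holds for $t=0$, for $\rho=\epsilon$ and for all small $\rho$. If it failed somewhere, there would be a first time at which $|w|^2=\psi$ at some point. This point is an interior spatial maximum of $|w|^2-\psi$, and there $\Box\psi\le\Box|w|^2\le2C_1\psi$, a contradiction. So $|w|^2<\psi$ on $\Omega$. Now let $\kappa\to0$.
\end{proof}

No equation is needed to pass from a function to its derivatives.

\begin{lemma}\label{landau}
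If $u\in\CT$ is $O(\rho^N)$ with $N>2^{m+1}m$, then $u\in\dC^m$.
\end{lemma}

\begin{proof}
Let $\xi\in\VT\cup\{\pa_t\}$, so that $\xi\log\rho$ is bounded. Let $x\in\Omega$ with $\rho(x)$ small, and put $\sigma=\rho(x)^{N/2}$. The integral curve of one of $\pm\xi$ starting at $x$ stays in $\Omega$ for a time $\sigma$, and ends at a point $x'$ with $\rho(x')\le2\rho(x)$. Taylor's formula along this curve gives
\[
|\xi u(x)|\le\frac{|u(x')|+|u(x)|}{\sigma}+\frac\sigma2\sup|\xi^2u|=O\bigl(\rho(x)^{N/2}\bigr).
\]
As $\xi u\in\CT$, we may iterate, so $\xi_1\cdots\xi_ku=O(\rho^{N/2^m})$ for $k\le m$. Coordinate vector fields of $X$ lie locally in $\rho^{-2}\VT$. Hence the partial derivatives of $u$ of order at most $m$ are $O(\rho^{N/2^m-2m})=o(1)$.
\end{proof}

\section{Polyhomogeneity of ACH metrics under the Ricci--DeTurck flow}\label{sec3}

\begin{definition}
A metric on $X\setminus\pa X$ is \textbf{ACH} if, for some contact form $\eta$ of $H$ and some $\mu>0$, it differs from \eqref{model} by an element of $\rho^\mu\CT$.
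\end{definition}

Let $g_0\in\cA^E_{\rm phg}$ be an ACH metric, with $E$ positive, and build the adapted frames from its contact form. We begin with a known fact \cite[I.1]{Biquard}.

\begin{lemma}\label{einstein}
The inverse, the Christoffel symbols and the curvature of $g_0$ lie in $\cA$, and
\[
Q(g_0)=-\Ric(g_0)-\tfrac{n+1}2g_0=o(1).
\]
\end{lemma}

\begin{proof}
The matrix of $g_0$ is the identity at $\rho=0$, so $g_0^{-1}\in\cA$ by (P1). By Koszul's formula, the Christoffel symbols and the curvature are universal polynomials in the components of $g_0^{\pm1}$, the structure functions of the frame, and their derivatives along the $e_a$. So they lie in $\cA$.

At $\rho=0$ the derivatives vanish by (P2), and the structure functions are the constants in \eqref{brackets}. The boundary value of the matrix of $\Ric(g_0)$ therefore depends only on $n$, and can be read off from one local example. Over the Heisenberg group, \eqref{model} is the complex hyperbolic metric of holomorphic sectional curvature $-1$ in horospherical coordinates. It is Einstein with constant $-\frac{n+1}2$.
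\end{proof}

The standard formula for the Ricci--DeTurck operator \cite[Lemma~2.1]{Shi} states that, for any metric $h$,
\begin{equation}\label{shi}
Q(h)=\tfrac12h^{ab}\nabla_a\nabla_bh-\tfrac{n+1}2h+h^{-1}*h*g_0^{-1}*\Rm(g_0)+h^{-1}*h^{-1}*\nabla h*\nabla h,
\end{equation}
where $*$ denotes universal linear combinations of contractions. If $\tilde h=h+w$ is a second metric, then $\tilde h^{-1}-h^{-1}=-\tilde h^{-1}wh^{-1}$. Subtracting one factor at a time, we get
\begin{equation}\label{diff}
Q(\tilde h)-Q(h)=\tfrac12\tilde h^{ab}\nabla_a\nabla_bw+B_1*\nabla w+B_0*w,
\end{equation}
where $B_0$ and $B_1$ are universal polynomials in $h^{\pm1}$, $\tilde h^{\pm1}$, $\nabla h$, $\nabla\tilde h$, $\nabla^2h$, $g_0^{-1}$ and $\Rm(g_0)$.

As in \cite[\S3]{Rochon}, the \emph{solution} of \eqref{flow} on $[0,T)$ means the one with bounded derivatives: a smooth family of metrics with $g,g^{-1}\in\CT$ for each $\tau<T$. Short-time existence in this class is a general fact about manifolds of bounded geometry (see \cite{Shi} and \cite[Theorem~A.1]{LS}), and it plays no role in the proof. Membership in $\CT$ does not even imply a limit at the boundary, as $\sin\log\rho$ shows.

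\begin{theorem}\label{main}
Let $g_0$ be a polyhomogeneous ACH metric with positive index set $E$, and let $g$ be the solution of \eqref{flow} on $[0,T)$. Then
\[
g\in\cA^{E_\infty}_{\rm phg}\bigl([0,T)\times X;{}^{\Theta}T^*X\otimes{}^{\Theta}T^*X\bigr),
\]
and each $g(t)$ is ACH with the same model \eqref{model} as $g_0$. If $g_0$ is smooth up to the boundary, then $g$ is a smooth section over $[0,T)\times X$.
\end{theorem}

We first construct the expansion, without reference to $g$. Let $P_j\to\pa X$ be the finite-rank bundle of polynomials in $s$ of degree at most $k_j$ with coefficients in $\operatorname{Sym}^2({}^{\Theta}T^*X)|_{\pa X}$. Through the adapted frames, a smooth time-dependent section $p$ of $P_j$ defines a tensor $\rho^{z_j}p(t,y,\log\rho)\in\cA$, which we abbreviate to $\rho^{z_j}p$.

\begin{proposition}\label{formal}
For any $\tau>0$, there are smooth sections $p_j$ of $P_j$ over $[0,\tau]\times\pa X$, $j\ge1$, vanishing at $t=0$, such that $h_j=g_0+\sum_{i=1}^j\rho^{z_i}p_i$ satisfies
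\[
\pa_th_j-Q(h_j)=o(\rho^{z_j})\qquad\text{for all }j\ge0.
\]
\end{proposition}

\begin{proof}
The case $j=0$ is Lemma~\ref{einstein}. Suppose that $h=h_{j-1}$ has been found, and put $z=z_j$. Since $h=g_0+o(1)$, it is a metric near $\pa X$, and $Q(h)\in\cA$ by \eqref{shi}, (P1) and Lemma~\ref{einstein}. By (P3), there is a section $f$ of $P_j$ with
\begin{equation}\label{error}
\pa_th-Q(h)=\rho^zf+o(\rho^z).
\end{equation}

Let $w=\rho^zp$, with $p$ any section of $P_j$. Both $h$ and $\tilde h=h+w$ lie in $g_0+\rho^\delta\CT$. So the coefficients of \eqref{diff} differ by $O(\rho^\delta)$ from their values for $h=\tilde h=g_0$, which lie in $\cA$. By (P2), in an adapted frame,
\[
Q(h+w)-Q(h)=\bigl(c^{ab}+O(\rho^\delta)\bigr)e_ae_bw+\bigl(c^a+O(\rho^\delta)\bigr)e_aw+\bigl(c+O(\rho^\delta)\bigr)w,
\]
where the matrices $c^{ab},c^a,c$ are smooth functions of $y$ determined by $g_0$. Now $e_0(\rho^zp)=\rho^zDp$ with $D=\frac12(z+\pa_s)$, while every other $e_a$ contributes an extra factor of $\rho$. Therefore
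\begin{equation}\label{indicial}
Q(h+\rho^zp)-Q(h)=\rho^zIp+o(\rho^z),\qquad I=c^{00}D^2+c^0D+c.
\end{equation}
The operator $I$ does not raise the degree in $s$. It is independent of the frame, because the first equality determines $Ip$. Thus $I$ is a smooth endomorphism of the bundle $P_j$.

By \eqref{error} and \eqref{indicial}, we need $\pa_tp-Ip+f=0$ and $p(0)=0$. So we take
\[
p_j(t)=-\int_0^te^{(t-t')I}f(t')\,dt'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\tau<T$ and $j\ge1$. The tensor $w=g-h_j$ lies in $\CT$, vanishes at $t=0$, and satisfies
\[
\pa_tw=Q(g)-Q(h_j)+o(\rho^{z_j}).
\]
Apply \eqref{diff} with $h=h_j$ and $\tilde h=g$. The coefficients $B_0$ and $B_1$ are bounded near $\pa X$, so Proposition~\ref{decay}, with $A=\frac12g^{-1}$, gives $w=O(\rho^{z_j})$. By Lemma~\ref{landau},
\[
g-g_0-\sum_{i=1}^j\rho^{z_i}p_i\in\dC^m\qquad\text{as soon as }z_j>2^{m+1}m.
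\]
By Definition~\ref{phg}, this says that $g-g_0\in\cA$, with no term of exponent $0$. Hence $g\in\cA$ for every $\tau<T$. Moreover $g-g_0\in\rho^\delta\CT$ by (P2), so $g(t)$ is ACH with the same model as $g_0$. The last assertion is the case $E=E_\infty=\mathbb{N}_0\times\{0\}$.
\end{proof}

\section{Polyhomogeneity of K\"ahler ACH metrics under the Ricci flow}\label{sec4}

Let $\mathcal{U}$ be a compact complex manifold with strictly pseudoconvex boundary and boundary defining function $r$. Following \cite{EMM}, let $X$ be $\mathcal{U}$ with $\rho=r^{1/2}$ adjoined to its smooth functions, and let $\eta$ be the restriction of $i(\pa-\db)r$ to the boundary. The bundle ${}^{\Theta}T^*X$ is spanned by $dr/r$, $i(\pa-\db)r/r$ and the forms $\alpha/\rho$ with $\alpha$ smooth on $\mathcal{U}$. So the complex structure acts smoothly on it.

Let $g_0\in\cA^E_{\rm phg}$ be a K\"ahler ACH metric with K\"ahler form $\omega_0$. Put $\beta=\frac{n+1}2$ and
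\[
\omega_t=\omega_0-(1-e^{-\beta t})\bigl(\omega_0+\beta^{-1}\Ric(\omega_0)\bigr),\qquad
F(v)=\log\frac{(\omega_t+i\pa\db v)^n}{\omega_0^n}-\beta v.
\]
The next result is \cite[Th\'eor\`eme~4.5]{Rochon}. The proof given there subdivides the time interval, which we do not need to do.

\begin{theorem}
Suppose that $u\in\CT$ solves $\pa_tu=F(u)$ on $[0,\tau]$, with $u(0)=0$ and $\omega_t+i\pa\db u>0$. Then $u\in\cA$. Hence the solution $\omega_t+i\pa\db u$ of the normalized K\"ahler--Ricci flow lies in $\cA$.
\end{theorem}

\begin{proof}
Suppose that the forms $\omega_t+i\pa\db(v+\sigma w)$ are uniformly equivalent to $\omega_0$ for $\sigma=0,1$, and hence for all $\sigma\in[0,1]$. Let $G_\sigma$ be the associated metrics. Since $g_0$ is K\"ahler, differentiating $\log\det$ gives
\begin{equation}\label{kdiff}
F(v+w)-F(v)=A^{ab}\nabla_a\nabla_bw-\beta w,\qquad A=\frac12\int_0^1G_\sigma^{-1}\,d\sigma .
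\end{equation}
For $v\in\cA$, the form $\omega_t+i\pa\db v$ lies in $\cA$ and equals $\omega_0+O(\rho^\delta)$, by Lemma~\ref{einstein} and (P2). It follows that $F(v)\in\cA$, that $F(0)=o(1)$, and that $A=\frac12g_0^{-1}+O(\rho^\delta)$ when $v,w\in\cA$. So the induction of Proposition~\ref{formal} applies, starting from $v_0=0$ and using \eqref{kdiff} in place of \eqref{diff}. It gives functions $v_j=\sum_{i=1}^j\rho^{z_i}p_i$, vanishing at $t=0$, with $\pa_tv_j-F(v_j)=o(\rho^{z_j})$.

The positive form $\omega_t+i\pa\db u$ is bounded, and its determinant $e^{\pa_tu+\beta u}$ relative to $\omega_0$ is bounded away from zero. It is therefore uniformly equivalent to $\omega_0$. By \eqref{kdiff} and Proposition~\ref{decay}, $u-v_j=O(\rho^{z_j})$. Lemma~\ref{landau} then gives $u\in\cA$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} P.~Albin, C.~L.~Aldana and F.~Rochon, \emph{Ricci flow and the determinant of the Laplacian on non-compact surfaces}, Comm. Partial Differential Equations \textbf{38} (2013), 711--749.

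\bibitem{Ammar} M.~Ammar, \emph{Polyhomog\'en\'eit\'e des m\'etriques compatibles avec une structure de Lie \`a l'infini le long du flot de Ricci}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1795--1840.

\bibitem{Bahuaud} E.~Bahuaud, \emph{Ricci flow of conformally compact metrics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 813--835.

\bibitem{Biquard} O.~Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem{Bondareva} I.~N.~Bondareva, \emph{The Korteweg--de Vries equation in classes of increasing functions with prescribed asymptotics as $|x|\to\infty$}, Math. USSR-Sb. \textbf{50} (1985), 125--135.

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. \textbf{74} (2006), 119--154.

\bibitem{EMM} C.~L.~Epstein, R.~B.~Melrose and G.~A.~Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. \textbf{167} (1991), 1--106.

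\bibitem{LS} T.~Lamm and M.~Simon, \emph{Ricci flow of $W^{2,2}$-metrics in four dimensions}, arXiv:2109.08541.

\bibitem{Landau} E.~Landau, \emph{Einige Ungleichungen f\"ur zweimal differentiierbare Funktionen}, Proc. London Math. Soc. (2) \textbf{13} (1914), 43--49.

\bibitem{QSW} J.~Qing, Y.~Shi and J.~Wu, \emph{Normalized Ricci flows and conformally compact Einstein metrics}, arXiv:1106.0372.

\bibitem{Rochon} F.~Rochon, \emph{Polyhomog\'en\'eit\'e des m\'etriques asymptotiquement hyperboliques complexes le long du flot de Ricci}, arXiv:1305.5457.

\bibitem{RZ} F.~Rochon and Z.~Zhang, \emph{Asymptotics of complete K\"ahler metrics of finite volume on quasiprojective manifolds}, Adv. Math. \textbf{231} (2012), 2892--2952.

\bibitem{Shi} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. \textbf{30} (1989), 223--301.

\end{thebibliography}

\end{document}
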